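\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title[Fibres of word maps]{Sharp bounds for the fibres of word maps on finite nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D15 (20F10, 20P05, 08A40)}
\keywords{nilpotent group, word map, Nikolov--Segal bound, polynomial map, Warning's theorem}

\begin{document}
\begin{abstract}
Let $G$ be a finite nilpotent group, and let $p$ be the largest prime
divisor of $|G|$. Nikolov and Segal proved that each value of a word on $G$
is attained with probability at least $p^{-|G|}$. We determine how small
these probabilities can really be: their infimum over the nilpotent groups of
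order at most $x$ is $\exp(-\Theta(x))$, and over those of odd order it is
$\exp(-\Theta(\sqrt{x}))$. For groups of class $2$, we show that the exponent
in the known bound $|G|^{-2}$ is optimal.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A word $w$ in $k$ variables induces a map $G^k \to G$ on every finite group
$G$. For $g \in G$, we let
\[
  P_{w,G}(g) := |\{ a \in G^k \mid w(a) = g \}| \,/\, |G|^k ,
\]
and we write $\mu(G)$ for the infimum of the nonzero numbers $P_{w,G}(g)$,
where $g$ ranges over $G$ and $w$ over all words in any number of variables.
On an abelian group, word maps are homomorphisms, and hence
$\mu(G) \ge 1/|G|$. In general, the following is known:

\begin{thm}[\cite{NS07}] \label{thm:ns}
  Let $G$ be a nontrivial finite group, and let $p$ be the largest prime
  divisor of $|G|$. If $G$ is nilpotent, then $\mu(G) \ge p^{-|G|}$.
  Otherwise, $\mu(G) = 0$.
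\end{thm}

This leaves the problem of finding the true size of $\mu(G)$ for nilpotent
groups. The exponential bound has been regarded as far from sharp
\cite{IS17}. Ashurst \cite[Conjecture~6.2.1]{As12} conjectured that it can be
replaced with $\mu(G) \ge 1/|G|$, thereby extending to all fibres an
inequality that Amit had proposed for the fibre of $1$ (see \cite{Ab06}).
Her inequality has been confirmed for $p$-groups with a cyclic maximal
subgroup \cite{CCT23}, for free $p$-groups of class $2$ and exponent $p$
\cite{IS17}, and for certain Engel words on wreath products \cite{HTV26}.

In the present paper, we solve this problem up to a constant factor in the
exponent, both for all nilpotent groups and for those of odd order. Our first
result improves Theorem~\ref{thm:ns}. Since
$\mu(G \times H) \ge \mu(G)\mu(H)$, it yields a bound for every finite
nilpotent group.

\begin{thm} \label{thm:lower}
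  Let $G$ be a finite nilpotent group.
  \begin{enumerate}
  \item \label{it:l1} If $|G|$ is a power of $2$, then $\mu(G) \ge 2^{-|G|/2}$.
  \item \label{it:l2} If $|G|$ is odd, then $\mu(G) \ge 3^{-\sqrt{|G|}}$.
  \end{enumerate}
\end{thm}

Both exponents have the right order of magnitude. Here and in the sequel,
$[x,y] := xyx^{-1}y^{-1}$.

\begin{thm} \label{thm:upper}
  Let $p$ be a prime, let $m \in \N$, and let
  \[
     w := [[y,z],y^p] \, \prod_{\nu=1}^{p^m-1} [[y,z],x_\nu]^p .
  \]
  Then there are a metabelian group $G$ of order $p^{m(p-1)+2p+4}$ and an
  element $g \in G$ such that $P_{w,G}(g) = (1-\frac1p)\, p^{-p^m}$.
\end{thm}

For $p=2$, this probability is less than $2^{-|G|/256}$, and for $p = 3$, it
is less than $3^{-\sqrt{|G|}/243}$. The two theorems together give:

\begin{cor} \label{cor:order}
  Let $F(x)$ be the maximum of $\log (1/\mu(G))$ over all nilpotent groups
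  $G$ with $|G| \le x$, and let $F_{\mathrm{odd}}(x)$ be the maximum over
  those of odd order. Then, as $x \to \infty$,
  \[
     F(x) = \Theta(x) \quad \text{and} \quad
     F_{\mathrm{odd}}(x) = \Theta(\sqrt{x}).
  \]
\end{cor}

Much of the work on Ashurst's conjecture concerns groups of class $2$. For
these groups, $P_{w,G}(1) \ge 1/|G|$ holds by \cite{Le11, IS17}. For
arbitrary fibres, the weaker bound $\mu(G) \ge |G|^{-2}$ was proved for odd
order in \cite[Theorem~B]{CIT20}; it was extended and refined in \cite{KK24}
(see Lemma~\ref{lem:known}). We show that the square cannot be avoided.

\begin{thm} \label{thm:class2}
  Let $\varepsilon > 0$.
  \begin{enumerate}
  \item There is a finite $2$-group $G$ of class $2$ with
        $\mu(G) < |G|^{-2+\varepsilon}$.
  \item For every odd prime $p$, there is a finite group $G$ of class $2$ and
        exponent $p$ with $\mu(G) < |G|^{-4/3+\varepsilon}$.
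  \end{enumerate}
  In both cases, this is witnessed by a word $[x_1,y_1] \cdots [x_n,y_n]$.
\end{thm}

\begin{cor} \label{cor:class2}
  The least real number $c$ such that $\mu(G) \ge |G|^{-c}$ holds for all
  finite groups of class $2$ is $c=2$. For every prime $p$, Ashurst's
  inequality fails in some $p$-group of class $2$.
\end{cor}

Two finer questions are not settled here. For $p$-groups with a fixed prime
$p \ge 5$, our results place the largest possible order of $\log(1/\mu(G))$
between $|G|^{1/(p-1)}$ and $|G|^{1/2}$. For groups of class $2$ and odd
order, they place the optimal exponent between $4/3$ and $2$. We also note
that our small fibres lie over elements $g \neq 1$. Each group that we
construct has class $2$ or is a semidirect product of two abelian groups, and
therefore satisfies $P_{w,G}(1) \ge 1/|G|$ for all $w$ by \cite{Le11}.

The results stated above are proved in Section~\ref{sec:proofs}. Our starting
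point is the method of Aichinger \cite{Ai19}, who identifies a nilpotent
algebra of prime power order with the elementary abelian group formed by the
factors of a central series, and then controls the algebra through the degrees
of the polynomials that represent its operations. Polynomial representations
have been combined with Warning's theorem before, for groups in
\cite{NS07, CCT23} and for supernilpotent algebras in \cite{KK20}. If all of
$G$ is coordinatized in this way, then already a cyclic $p$-group produces
degrees as large as $|G|/p$. We therefore first solve the equation in $G/G'$,
where it is linear, and introduce coordinates only on the commutator subgroup
$G'$. The resulting degrees are governed by the orders of the elements of
$G'$, and for odd $p$, these orders are less than $\sqrt{|G|}$. For
Theorems~\ref{thm:upper} and~\ref{thm:class2}, we go in the opposite direction:
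we start from polynomial equations with few solutions and build a group in
which they describe a fibre of a word map.

\section{Preliminaries about polynomial maps} \label{sec:poly}

Throughout, $p$ is a prime. For a function $u$ from $\Z^N$ into an abelian
group $A$, its \emph{differences} are the functions $t \mapsto u(t+v)-u(t)$
with $v \in \Z^N$. If all $(d+1)$-fold differences of $u$ vanish, then Newton's
interpolation formula provides $c_r \in A$ such that
\begin{equation} \label{eq:newton}
   u(t) = \sum_{r_1 + \dots + r_N \le d}
          \binom{t_1}{r_1} \cdots \binom{t_N}{r_N} \, c_r
   \quad \text{for all } t \in \Z^N .
\end{equation}
For $N=1$, we have $c_r = (\Delta^r u)(0)$, where
$(\Delta u)(t) := u(t+1)-u(t)$. For $A = \Z$, the functions of the
form~\eqref{eq:newton} are the \emph{integer valued polynomials} of degree at
most $d$. For $A = \F_p$, they are the reductions of these polynomials
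modulo $p$.

\begin{de} \label{de:poly}
  A \emph{filtration} of a group $G$ is a sequence of subgroups
  $G = H_1 \ge H_2 \ge \cdots$ that reaches $1$ and satisfies
  $[H_i,H_j] \le H_{i+j}$ for all $i,j \in \N$. For $\varphi : \Z^N \to G$ and
  $v \in \Z^N$, let $(\partial_v \varphi)(t) := \varphi(t+v)\varphi(t)^{-1}$.
  We call $\varphi$ a \emph{polynomial map} with respect to the filtration if
  for all $r \in \N$ and $v_1, \ldots, v_r \in \Z^N$, the values of
  $\partial_{v_1} \cdots \partial_{v_r} \varphi$ lie in $H_r$.
\end{de}

Constant maps are polynomial. So is $t \mapsto h^{u(t)}$ whenever $h \in H_i$
and $u$ is an integer valued polynomial of degree at most $i$. Composing a
polynomial map with a homomorphism $\Z^{N'} \to \Z^N$ gives a polynomial map
again. We will use the following theorem, which is due to Lazard \cite{La54}
and Leibman \cite{Le02}.

\begin{thm}[{see \cite[Proposition~6.2]{GT12}, \cite[Appendix~B]{GTZ12}}]
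  \label{thm:ll}
  For every filtration of a group $G$, the polynomial maps $\Z^N \to G$ form a
  group under pointwise multiplication.
\end{thm}

If $X \subseteq \Z^N$ is a union of cosets of a subgroup of finite index, then
the \emph{density} of $X$ is the proportion of the cosets that lie in $X$. It
does not depend on the choice of the subgroup.

\begin{lem} \label{lem:warning}
  Let $u_1, \ldots, u_n$ be integer valued polynomials on $\Z^N$ of degrees at
  most $d_1, \ldots, d_n$, and let $d := d_1 + \dots + d_n$. If
  \[
     X := \{ t \in \Z^N \mid u_1(t) \equiv \dots \equiv u_n(t) \equiv 0 \pmod p \}
  \]
  is not empty, then its density is at least $p^{-d}$.
\end{lem}
\emph{Proof:}
We choose $b \in \N$ with $p^b > d$. For $r < p^b$, the residue of
$\binom{t}{r}$ modulo $p$ depends only on $t$ modulo $p^b$. By Lucas' theorem,
it is equal to $\prod_{j<b} \binom{t^{(j)}}{r^{(j)}}$, where $t^{(j)}$ and
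$r^{(j)}$ denote the digits in base $p$. This is a polynomial over $\F_p$ in the
digits of $t$, and its degree is $\sum_j r^{(j)} \le r$. Hence
by~\eqref{eq:newton}, the image of $X$ in $(\Z/p^b\Z)^N$ corresponds to the set
of common zeros in $\F_p^{Nb}$ of polynomials whose degrees add up to at most
$d$. Warning's second theorem \cite{Wa35} states that such a set is empty or
has at least $p^{Nb-d}$ elements. \qed

For $n \in \Z$, let $\rho(n) \in \{0, \ldots, p-1\}$ be the remainder of $n$
modulo $p$. The next lemma is a simple instance of the known expansions of
periodic functions modulo prime powers (cf.\ \cite{Wi06}).

\begin{lem} \label{lem:rho}
  Let $q > 1$ be a power of $p$. Then there are $a_1, \ldots, a_{q-1} \in \Z$
  such that each $a_r$ is divisible by some power $p^s \ge r$, and
  \[
     \rho(n) \equiv \sum_{r=1}^{q-1} a_r \binom{n}{r} \pmod q
     \quad \text{for all } n \in \Z .
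  \]
\end{lem}
\emph{Proof:}
We first show that for each $r \in \N$, all values of $\Delta^r \rho$ are
divisible by some power $p^s \ge r$. For $r=1$, we take $s = 0$. Now let
$r \ge 2$. We have $\Delta \rho = 1 - p\chi$, where $\chi$ is the
characteristic function of $-1 + p\Z$, and thus
$\Delta^r \rho = -p \, \Delta^{r-1} \chi$. If $\psi : \Z \to \Z$ has period
$p$, then $(\Delta^p \psi)(n) \equiv \psi(n+p) - \psi(n) = 0$ modulo $p$, and
$\frac1p \Delta^p \psi$ has period $p$ again. Therefore the values of
$\Delta^r \rho$ are divisible by $p^s$ for
$s := 1 + \lfloor (r-1)/p \rfloor$, and $p^s \ge ps \ge r$.

In particular, $\Delta^q \rho$ vanishes modulo $q$. Since $\rho(0)=0$, the
claim follows from~\eqref{eq:newton} with $A := \Z/q\Z$ and
$a_r := (\Delta^r \rho)(0)$. \qed

\section{Preliminaries on commutators and powers} \label{sec:comm}

We write $\gamma_j(G)$ for the terms of the lower central series of $G$, so
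that $\gamma_2(G) = G'$. By $\mho_s(H)$, we denote the subgroup generated by the
$p^s$-th powers of the elements of $H$.

\begin{thm}[{\cite{La54}, see also \cite[Chapter~IV]{Pa79}}] \label{thm:lazard}
  Let $(K_l)_{l \in \N}$ be a filtration of a finite $p$-group $G$, and let
  \[
     K^*_n := \prod_{l \ge 1, \ s \ge 0, \ l p^s \ge n} \mho_s(K_l).
  \]
  Then $(K^*_n)_{n \in \N}$ is a filtration of $G$, and
  $\mho_1(K^*_n) \le K^*_{pn}$ for all $n \in \N$.
\end{thm}

For $K_l = \gamma_l(G)$, this gives the Jennings series. We need a variant in
which only powers of elements of $G'$ are taken. For a finite $p$-group $G$, we
define $H_1 := G$ and
\begin{equation} \label{eq:H}
   H_i := \prod_{j \ge 2, \ s \ge 0, \ j p^s \ge i} \mho_s(\gamma_j(G))
   \quad \text{for } i \ge 2 .
\end{equation}
In particular, $H_2 = G'$. From now on, $H_i$ will always denote these
subgroups.

\begin{lem} \label{lem:H}
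  The sequence $(H_i)_{i \in \N}$ is a filtration of $G$, and
  $\mho_1(H_i) \le H_{pi}$ for all $i \ge 2$.
\end{lem}
\emph{Proof:}
Let $q := |G|$. We set $K_1 := G$ and
$K_l := \gamma_{\max(2, \lceil l/q \rceil)}(G)$ for $l \ge 2$. Since
\[
  [K_l, K_{l'}] \le \gamma_{\lceil l/q \rceil + \lceil l'/q \rceil}(G) \le K_{l+l'},
\]
this is a filtration. We claim that
\begin{equation} \label{eq:KH}
   K^*_n = H_{\lceil n/q \rceil} \quad \text{for all } n > q .
\end{equation}
The factors of $K_n^*$ with $l=1$ are trivial because $p^s > |G|$. A factor
with $l \ge 2$ is equal to $\mho_s(\gamma_j(G))$ for some $j \ge 2$ with
$jq \ge l$. Then $jp^s \ge \lceil n/q \rceil$, and so it is also a factor of
$H_{\lceil n/q \rceil}$. Conversely, the factor $\mho_s(\gamma_j(G))$ of
$H_{\lceil n/q \rceil}$ occurs in $K_n^*$ for $l = jq$. This
proves~\eqref{eq:KH}.

Now let $i,j \ge 2$. From~\eqref{eq:KH} and Theorem~\ref{thm:lazard}, we obtain
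\[
  \begin{split}
   [H_i,H_j] &= [K^*_{iq}, K^*_{jq}] \le K^*_{(i+j)q} = H_{i+j}, \\
   [H_1,H_i] &= [K^*_1, K^*_{iq}] \le K^*_{iq+1} = H_{i+1},
  \end{split}
\]
and $\mho_1(H_i) \le K^*_{piq} = H_{pi}$. Finally, $[H_1,H_1] = H_2$. \qed

The different behaviour of even and odd primes enters through the following
lemma.

\begin{lem} \label{lem:size}
  Let $G$ be a group of order $p^n$, and let $j \ge 2$ and $s \ge 0$ be such
  that $\mho_s(\gamma_j(G)) \neq 1$. Then $n \ge j+1+s$. If $p$ is odd, then
  $n \ge j+1+2s$.
\end{lem}
\emph{Proof:}
We use induction on $s$. If $s=0$, then $G$ has class at least $j \ge 2$. Since
$|G/G'| \ge p^2$, we get $n \ge j+1$. Now let $s \ge 1$. If $p=2$, we let $E$ be
a normal subgroup of order $2$. If $p$ is odd, we use that a noncyclic
$p$-group of odd order has a normal subgroup $E \cong (\Z/p\Z)^2$
\cite[III.7.5]{Hu67}. We choose $x \in \gamma_j(G)$ with $x^{p^s} \ne 1$. As $E$
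has exponent $p$, we have $x^{p^{s-1}} \notin E$. Thus
$\mho_{s-1}(\gamma_j(G/E)) \neq 1$, and the claim follows from the induction
hypothesis for $G/E$. \qed

\section{Coordinatizing the commutator subgroup} \label{sec:coord}

In this section, $G$ is a nontrivial finite $p$-group, and polynomial maps are
taken with respect to $(H_i)_{i \in \N}$. By Lemma~\ref{lem:H}, the group
$H_i/H_{i+1}$ is elementary abelian for each $i \ge 2$. We choose elements
$h_{i,1}, \ldots, h_{i,d_i}$ of $H_i$ that represent a basis of this group. Then
every element of $G'$ can be written in exactly one way as
\[
   \prod_{i \ge 2} \prod_{l=1}^{d_i} h_{i,l}^{\,c_{i,l}}
   \quad \text{with } c_{i,l} \in \{0, \ldots, p-1\},
\]
where the factors are ordered lexicographically by $(i,l)$. This identifies
$G'$, as a set, with $\prod_{i \ge 2} H_i/H_{i+1}$, which is the abelian group
that \cite[Section~4]{Ai19} associates with the central series $(H_i)_{i \ge 2}$
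of $G'$. We now bound the degrees of the coordinates of a polynomial map.

\begin{lem} \label{lem:coord}
  Let $\varphi : \Z^N \to G$ be a polynomial map with values in $G'$. Then there
  are integer valued polynomials $u_{i,l}$ of degree at most $i$ such that
  \[
     \varphi(t) = \prod_{i \ge 2} \prod_{l=1}^{d_i} h_{i,l}^{\,\rho(u_{i,l}(t))}
     \quad \text{for all } t \in \Z^N .
  \]
\end{lem}
\emph{Proof:}
Starting from $\varphi_2 := \varphi$, we construct polynomial maps $\varphi_i$
with values in $H_i$. Suppose that $\varphi_i$ has been defined. By
Definition~\ref{de:poly}, all $(i+1)$-fold differences of the induced map
$\Z^N \to H_i/H_{i+1}$ vanish. Hence by~\eqref{eq:newton}, there are integer
valued polynomials $u_{i,1}, \ldots, u_{i,d_i}$ of degree at most $i$ such that
the maps $\psi_{i,l}(t) := h_{i,l}^{\,\rho(u_{i,l}(t))}$ satisfy
\[
   \varphi_i(t) \equiv \psi_{i,1}(t) \cdots \psi_{i,d_i}(t) \pmod{H_{i+1}} .
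\]
We show that each $\psi_{i,l}$ is a polynomial map. Lemma~\ref{lem:rho} with
$q := |G|$ yields
\[
   \psi_{i,l}(t) = \prod_{r=1}^{q-1}
      \big( h_{i,l}^{\,a_r} \big)^{\binom{u_{i,l}(t)}{r}} .
\]
Since $a_r$ is divisible by some $p^s \ge r$, Lemma~\ref{lem:H} gives
$h_{i,l}^{\,a_r} \in H_{ip^s} \le H_{ir}$. The exponent $\binom{u_{i,l}(t)}{r}$ is
an integer valued polynomial of degree at most $ir$. Thus every factor is a
polynomial map, and by Theorem~\ref{thm:ll}, so is $\psi_{i,l}$. By the same
theorem,
\[
   \varphi_{i+1} := (\psi_{i,1} \cdots \psi_{i,d_i})^{-1} \varphi_i
\]
is a polynomial map, and its values lie in $H_{i+1}$. For large $i$, we have
$H_i = 1$ and thus $\varphi_i = 1$, which gives the required representation. \qed

A \emph{polynomial function} of $G$ is a function $f : G^k \to G$ that is
obtained from a word map by substituting constants for some, possibly none, of
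its variables. We define $P_{f,G}$ in the same way as for words.

\begin{thm} \label{thm:product}
  Let $G$ be a nontrivial finite $p$-group, let $f : G^k \to G$ be a polynomial
  function, and let $g$ be a value of $f$. Then
  \[
     P_{f,G}(g) \ge \prod_{i \ge 1} \frac{1}{|H_i|} .
  \]
\end{thm}
\emph{Proof:}
We take a chief series $G = N_0 > N_1 > \dots > N_n = 1$ and elements
$g_l \in N_{l-1} \setminus N_l$, and we define $\sigma : \Z^n \to G$ by
$\sigma(t) := g_1^{t_1} \cdots g_n^{t_n}$. This map depends only on $t$ modulo
$|G|$. If $t$ is uniformly distributed modulo $|G|$, then downward induction on
$l$ shows that $g_l^{t_l} \cdots g_n^{t_n}$ is uniformly distributed on
$N_{l-1}$. Hence $\sigma(t)$ is uniformly distributed on $G$.

Let $b \in G^k$ be such that $f(b) = g$, let $N := nk$, and define
$\varphi : \Z^N \to G$ by
\[
   \varphi(t^{(1)}, \ldots, t^{(k)}) :=
   g^{-1} f\big( b_1 \sigma(t^{(1)}), \ldots, b_k \sigma(t^{(k)}) \big).
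\]
Then $P_{f,G}(g)$ is the density of $X := \{ t \in \Z^N \mid \varphi(t) = 1\}$,
and $0 \in X$. By Theorem~\ref{thm:ll}, $\varphi$ is a polynomial map. Since
$G/G'$ is abelian and $\varphi(0)=1$, the map $t \mapsto \varphi(t)G'$ is a
homomorphism. Its kernel $L$ contains $X$ and has index at most $|G/G'|$ in
$\Z^N$.

We choose an isomorphism $\iota : \Z^N \to L$. Then $\varphi \circ \iota$ is a
polynomial map with values in $G'$, and we let $u_{i,l}$ be the polynomials that
Lemma~\ref{lem:coord} provides for it. By the uniqueness of coordinates,
$\iota^{-1}(X)$ is the set of common zeros of the $u_{i,l}$ modulo $p$. It
contains $0$, and so by Lemma~\ref{lem:warning}, its density is at least
$p^{-d}$ with $d := \sum_{i \ge 2} i d_i$. Therefore the density of $X$ is at
least
\[
   |G/G'|^{-1} p^{-d} = \prod_{i \ge 1} |H_i/H_{i+1}|^{-i}
   = \prod_{i \ge 1} |H_i|^{-1},
\]
as claimed. \qed

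\begin{cor} \label{cor:exp}
  Let $G$ be a finite $p$-group of class $c \ge 2$, and let $e$ be the exponent
  of $G'$. Then $\mu(G) \ge |G|^{-1} \, |G'|^{1 - ce/p}$.
\end{cor}
\emph{Proof:}
A nontrivial factor in~\eqref{eq:H} has $j \le c$ and $p^s \le e/p$. Hence
$H_i = 1$ for $i > ce/p$. Since $H_i \le G'$ for $i \ge 2$, the claim follows
from Theorem~\ref{thm:product}. \qed

\section{Counting with roots of unity} \label{sec:roots}

In a cyclic group of order $p^m$, a sum of $p^m-1$ terms, each of which is
either $0$ or one fixed generator, vanishes only if all terms are $0$. This is
the standard extremal example for the Davenport constant \cite{Ol69}, and we
will reproduce it with commutators. Since a word contains no constants, the
role of the generator has to be played by a commutator $[y,z]$, which may have
small order. We exclude this by adding a second component to the group. Its
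size does not depend on $m$, and the value that we prescribe in it forces the
order of $[y,z]$ to be large.

We fix $m \in \N$. Let $\zeta \in \mathbb{C}$ be a primitive $p$-th root of
unity, let $O := \Z[\zeta]$, and let $\pi := \zeta - 1$. Then $O$ is a free
abelian group of rank $p-1$, and we have $pO = \pi^{p-1}O$ and
$O/\pi O \cong \F_p$. For $p=2$, this means $O = \Z$ and $\pi = -2$.

\begin{lem} \label{lem:count}
  Let $l_1, \ldots, l_{p^m-1} \in \Z$. Then
  $\sum_{\nu} (\zeta^{l_\nu} - 1)$ lies in $p^m \pi O$ if and only if all $l_\nu$
  are divisible by $p$.
\end{lem}
\emph{Proof:}
The $p-1$ elements $\zeta^l - 1$ with $1 \le l \le p-1$ lie in $\pi O$. They
generate this abelian group because
$\pi \zeta^l = (\zeta^{l+1}-1) - (\zeta^l-1)$, and so they form a basis of it.
The given sum is equal to $\sum_{l=1}^{p-1} n_l (\zeta^l-1)$, where $n_l$ is the
number of those $\nu$ with $l_\nu \equiv l \pmod p$. It lies in $p^m \pi O$ if and
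only if $p^m$ divides each $n_l$. Since $0 \le n_l < p^m$, this means that all
$n_l$ are $0$. \qed

The rings
\[
   R := O / p^{m+1}\pi^2 O \quad \text{and} \quad S := \F_p[T]/(T^{p+2})
\]
are local with residue field $\F_p$. We denote residues by a bar, and we
consider the subring
\[
   M := \{ (r,s) \in R \times S \mid \bar r = \bar s \}
\]
of $R \times S$. For $a = (r,s) \in M$, we write $\bar a$ for the common residue
of $r$ and $s$. The element $\theta := (\zeta, 1+T)$ of $M$ satisfies
$\bar\theta = 1$, and $\theta^{p^2} = 1$ because $p^2 \ge p+2$. We let $G_{p,m}$
be the group with universe $M \times \Z/p^2\Z$ and multiplication
\[
   (a,i)(b,j) := (a + \theta^i b, \, i+j).
\]
It is metabelian. From $|R| = p^{(m+1)(p-1)+2}$ and $|S| = p^{p+2}$, we obtain
\begin{equation} \label{eq:order}
   |G_{p,m}| = p^2 \cdot |R| \cdot |S| / p = p^{m(p-1)+2p+4}.
\end{equation}

\begin{lem} \label{lem:fibre}
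  Let $w$ be the word from Theorem~\ref{thm:upper}, and let $g \in G_{p,m}$ be
  defined by $g := \big((0,T^{p+1}), 0\big)$. Then $w$ takes the value $g$ at
  $y = (a,i)$, $z = (b,j)$, $x_\nu = (c_\nu, l_\nu)$ if and only if the
  following two conditions hold:
  \begin{enumerate}
  \item \label{it:f1} $i \, (j \bar a - i \bar b) = 1$ in $\F_p$.
  \item \label{it:f2} All $l_\nu$ are divisible by $p$.
  \end{enumerate}
\end{lem}
\emph{Proof:}
The commutator in $G_{p,m}$ is given by
\begin{equation} \label{eq:comm}
   [(a,i),(b,j)] = \big( (1-\theta^j)a - (1-\theta^i)b, \, 0 \big).
\end{equation}
Since $1 - \theta^j = (1-\theta)(1 + \theta + \dots + \theta^{j-1})$, we have
$[y,z] = ((1-\theta)\delta, 0)$ for some $\delta = (\delta_R,\delta_S) \in M$ with
$\bar\delta = j \bar a - i \bar b$. The second entry of $y^p$ is $pi$.
Using~\eqref{eq:comm} again, we see that the value of $w$ is $(v,0)$, where
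\[
   v = (1-\theta) \, \delta \,
       \Big( (1-\theta^{pi}) + p \sum_{\nu} (1-\theta^{l_\nu}) \Big).
\]
In $R$, we have $\zeta^{pi} = 1$. In $S$, we have $p = 0$ and
$(1+T)^{pi} = (1+T^p)^i$. Hence the two components of $v$ are
\[
   v_R = p \pi \, \delta_R \sum_{\nu} (\zeta^{l_\nu} - 1)
   \quad \text{and} \quad
   v_S = i \, \bar\delta \, T^{p+1} .
\]
Thus $v_S = T^{p+1}$ is equivalent to~\eqref{it:f1}. If~\eqref{it:f1} holds, then
$\bar\delta \neq 0$, and so $\delta_R$ is a unit of $R$. In this case, $v_R = 0$ if
and only if $\sum_{\nu} (\zeta^{l_\nu} - 1) \in p^m \pi O$. By
Lemma~\ref{lem:count}, this is equivalent to~\eqref{it:f2}. \qed

\section{Groups of class two} \label{sec:two}

We begin with the known lower bound, whose short proof we recall.

\begin{lem}[cf.\ \cite{CIT20, KK24}] \label{lem:known}
  Every finite group $G$ of class $2$ satisfies $\mu(G) \ge (|G| \, |G'|)^{-1}$.
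\end{lem}
\emph{Proof:}
Let $w$ be an element of the free group $F$ on $x_1, \ldots, x_k$. The function
$P_{w,G}$ does not change when we apply an automorphism of $F$ to $w$ or alter
$w$ modulo $\gamma_3(F)$. Every element of $\mathrm{GL}_k(\Z)$ lifts to an
automorphism of $F$, and so we may assume $w \in x_1^e F'$. Next, an
automorphism of $\langle x_2, \ldots, x_k \rangle$ turns the product of the
commutators involving $x_1$ into a power of $[x_1,x_2]$ modulo $\gamma_3(F)$.
Continuing with $\langle x_3, \ldots, x_k \rangle$ and so on, we reach, as in
\cite{IS17}, the form $w = x_1^e \prod_{i<k} [x_i,x_{i+1}]^{a_i}$.

Let $g$ be a value of $w$. When the variables of odd index are fixed, $w$ is a
constant times a homomorphism into $G'$. Hence a proportion of at least
$1/|G'|$ of the assignments to the variables of even index can be extended to
a solution of $w = g$. For each such assignment, $w$ has the form
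$x_1^e [x_1,b] \, \psi(x_3,x_5,\ldots)$, where $\psi$ is a homomorphism onto a
central subgroup $A$. The set of all $x_1$ with $x_1^e[x_1,b] \in gA$ is a
nonempty union of cosets of $A$, and for each such $x_1$, the remaining
variables solve the equation with probability $1/|A|$. Thus
$P_{w,G}(g) \ge |G'|^{-1} \cdot (|A|/|G|) \cdot |A|^{-1}$. \qed

For $\xi, \eta \in \F_p^k$, we write $\xi \cdot \eta$ for their standard scalar
product. The next lemma turns every system of linear equations in scalar
products into a fibre of a word map.

\begin{lem} \label{lem:gram}
  Let $k \in \N$ be even, let $I,J$ be finite sets, let
  $\lambda : \F_p^{I \times J} \to \F_p^{n}$ be linear, and let $c \in \F_p^n$.
  Let $w := [x_1,y_1] \cdots [x_{k/2},y_{k/2}]$. Then there are a group $G$ of
  order $p^{|I|+|J|+n}$ and class at most $2$ and an element $g \in G$ such that
  $P_{w,G}(g)$ is the probability that
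  \[
     \lambda \big( (\xi_i \cdot \eta_j)_{i \in I, j \in J} \big) = c
  \]
  for independent and uniformly distributed $\xi_i, \eta_j \in \F_p^k$. If $p$ is
  odd, then $G$ satisfies $x^p = 1$.
\end{lem}
\emph{Proof:}
For $a \in \F_p^I$ and $b \in \F_p^J$, let
$\beta(a,b) := \lambda((a_ib_j)_{i,j})$. On $\F_p^I \times \F_p^J \times \F_p^n$, we
define a group $G$ by
\[
   (a,b,z)(a',b',z') := (a+a', \, b+b', \, z+z'+\beta(a,b')).
\]
The commutator of these two elements is $(0,0,\beta(a,b') - \beta(a',b))$, which
is central, and $(a,b,z)^p = (0,0,\binom{p}{2}\beta(a,b))$. We write the
arguments of $w$ as $x_l = (a^{(2l-1)}, -b^{(2l)}, z_l)$ and
$y_l = (a^{(2l)}, b^{(2l-1)}, z'_l)$. Then the value of $w$ is
$(0,0,\sum_{u=1}^k \beta(a^{(u)},b^{(u)}))$. The claim follows with
$\xi_i := (a_i^{(1)}, \ldots, a_i^{(k)})$,
$\eta_j := (b_j^{(1)}, \ldots, b_j^{(k)})$, and $g := (0,0,c)$. \qed

\begin{de} \label{de:aniso}
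  A \emph{$(d,r)$-system} over $\F_p$ is a system of $r$ equations
  $Q_1 = \dots = Q_r = 0$ in the unknowns $a_1, \ldots, a_d, b_1, \ldots, b_d$ in
  which each $Q_l$ is a linear combination of the monomials $a_\alpha$,
  $b_\beta$, and $a_\alpha b_\beta$. It is \emph{anisotropic} if $0$ is its only
  solution in $\F_p^{2d}$.
\end{de}

We will pack $k^3$ copies of an anisotropic system into $O(k^2)$ vectors of
length $k$. A scalar product has $k$ summands, whereas each copy needs only one
of them. We therefore arrange the copies in such an order that the earlier ones
annihilate the unwanted summands in the later ones.

\begin{thm} \label{thm:pack}
  Suppose that there is an anisotropic $(d,r)$-system over $\F_p$. Let
  $k \in \N$ be even, and let $w := [x_1,y_1] \cdots [x_{k/2},y_{k/2}]$. Then there
  are a $p$-group $G$ of class $2$, which has exponent $p$ if $p$ is odd, and an
  element $g \in G$ such that
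  \[
     |G| \le p^{rk^3 + 7dk^2} \quad \text{and} \quad
     0 < P_{w,G}(g) \le p^{-2dk^3}.
  \]
\end{thm}
\emph{Proof:}
We apply Lemma~\ref{lem:gram} to two families of vectors in $\F_p^k$. The first
consists of $e_1, \ldots, e_k$ and $\xi_i^\alpha$ for $1 \le i \le k^2$ and
$1 \le \alpha \le d$. The second consists of $f_1, \ldots, f_k$ and
$\eta_j^\beta$ for $1 \le j \le k^2+k$ and $1 \le \beta \le d$. For
$1 \le u \le k$, we abbreviate
\[
   \xi_{i,u}^\alpha := \xi_i^\alpha \cdot f_u
   \quad \text{and} \quad
   \eta_{j,u}^\beta := e_u \cdot \eta_j^\beta .
\]
We impose the following equations, all of which are linear in the scalar
products between the two families.
\begin{enumerate}
\item[(a)] $e_u \cdot f_u = 1$ for all $u$, and $e_u \cdot f_v = 0$ for all
  $u \neq v$.
\item[(b)] $\eta_{j,u}^\beta = 0$ for all $\beta$ and all $1 \le j \le u \le k$.
\item[(c)] For each pair $(i,t)$ with $1 \le i \le k^2$ and $1 \le t \le k$: the
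  $r$ equations obtained from the anisotropic system by replacing the monomials
  $a_\alpha$, $b_\beta$, and $a_\alpha b_\beta$ with $\xi_{i,t}^\alpha$,
  $\eta_{i+t,t}^\beta$, and $\xi_i^\alpha \cdot \eta_{i+t}^\beta$, respectively.
\end{enumerate}
There are $2k + d(2k^2+k)$ vectors and at most $k^2 + dk^2 + rk^3$ equations.
Hence the group $G$ from Lemma~\ref{lem:gram} has order at most
$p^{rk^3+7dk^2}$. We obtain a solution by taking the $u$-th unit vector for both
$e_u$ and $f_u$, and $0$ for all other vectors. Thus $P_{w,G}(g) > 0$.

Now we fix any vectors $e_u, f_u$ that satisfy~(a). They form a pair of dual
bases of $\F_p^k$. Therefore, when the remaining vectors are chosen at random,
the scalars $\xi_{i,u}^\alpha$ and $\eta_{j,u}^\beta$ are independent and
uniformly distributed, and we have
\begin{equation} \label{eq:dot}
   \xi_i^\alpha \cdot \eta_j^\beta = \sum_{u=1}^k \xi_{i,u}^\alpha \, \eta_{j,u}^\beta .
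\end{equation}
We claim that (b) and (c) imply that for every pair $(i,t)$ as in~(c),
\begin{equation} \label{eq:zero}
   \xi_{i,t}^\alpha = 0 \text{ and } \eta_{i+t,t}^\beta = 0
   \text{ for all } \alpha, \beta .
\end{equation}
We use induction on $2i+t$. Let $j := i+t$, and consider a summand
of~\eqref{eq:dot} with $u \neq t$. If $u<t$, then $\xi_{i,u}^\alpha = 0$ by the
induction hypothesis for $(i,u)$. If $u > t$ and $j \le u$, then
$\eta_{j,u}^\beta = 0$ by~(b). If $u > t$ and $j > u$, then $i' := j-u$ satisfies
$1 \le i' < i$ and
\[
   2i'+u = i'+j < i+j = 2i+t,
\]
and so $\eta_{j,u}^\beta = 0$ by the induction hypothesis for $(i',u)$. Hence
$\xi_i^\alpha \cdot \eta_j^\beta = \xi_{i,t}^\alpha \, \eta_{j,t}^\beta$ for all
$\alpha, \beta$. Now the equations in~(c) for $(i,t)$ state that
$a_\alpha := \xi_{i,t}^\alpha$, $b_\beta := \eta_{j,t}^\beta$ is a solution of the
anisotropic system. This proves~\eqref{eq:zero}.

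Altogether, \eqref{eq:zero} requires $2dk^3$ distinct ones of the independent
scalars to vanish. Thus $P_{w,G}(g) \le p^{-2dk^3}$. Since
$0 < P_{w,G}(g) < 1$, the word map of $w$ is not constant, and so $G$ is not
abelian. \qed

\section{Proofs of the main results} \label{sec:proofs}

\emph{Proof of Theorem~\ref{thm:lower}:}
We first assume that $|G| = p^n$ with $n \ge 1$. We refine $(H_i)_{i \in \N}$ to
a chief series $G = N_0 > N_1 > \dots > N_n = 1$, and for
$l \in \{1,\ldots,n\}$, we let $\omega_l$ be the largest $i$ with
$N_{l-1} \le H_i$. Then $\log_p |H_i|$ is the number of those $l$ with
$\omega_l \ge i$, and therefore Theorem~\ref{thm:product} yields
\begin{equation} \label{eq:omega}
   \mu(G) \ge p^{-(\omega_1 + \dots + \omega_n)} .
\end{equation}
Suppose that $\omega_l \ge 2$. Since $H_{\omega_l} \not\le N_l$, there are
$j \ge 2$ and $s \ge 0$ with $jp^s \ge \omega_l$ and
$\mho_s(\gamma_j(G/N_l)) \neq 1$. The group $G/N_l$ has order $p^l$. Hence
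Lemma~\ref{lem:size} gives $l \ge j+1+s$, and for odd $p$ even
$l \ge j+1+2s$. In particular, $\omega_l = 1$ for $l \le 2$.

Let $p = 2$. From $j \le 2^{j-1}$, we obtain $\omega_l \le 2^{l-2}$ for all
$l \ge 2$. Thus $\omega_1 + \dots + \omega_n \le 2^{n-1}$, and
\eqref{eq:omega} proves item~\eqref{it:l1}.

Let $p$ be odd. For $j \ge 2$, we have $(j+1)/j < \sqrt{p}$, and so
$j \le 2p^{(j-2)/2}$ by induction. Hence $\omega_l \le 2p^{(l-3)/2}$ for all
$l \ge 3$. We claim that for $1 \le l \le n$,
\begin{equation} \label{eq:sum}
   (\omega_1 + \dots + \omega_l) \log_3 p \le p^{l/2} .
\end{equation}
For $l = 1$ and $l=2$, these are the valid inequalities $\log_3 p \le \sqrt{p}$
and $2 \log_3 p \le p$. We also have $2\log_3 p \le p(\sqrt{p}-1)$: for $p=3$,
this is $2 \le 3(\sqrt3-1)$, and for $p \ge 5$, it follows from
$\sqrt{p}-1>1$. Thus for $l \ge 3$,
\[
   \omega_l \log_3 p \le p^{(l-3)/2} \cdot p \, (\sqrt{p}-1) = p^{l/2} - p^{(l-1)/2},
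\]
and \eqref{eq:sum} follows by induction. Together with~\eqref{eq:omega}, this
proves item~\eqref{it:l2} for $p$-groups.

An arbitrary nilpotent group $G$ of odd order is the direct product of its
Sylow subgroups, and word probabilities are multiplicative over direct
products. Since $\alpha + \beta \le \alpha\beta$ for $\alpha,\beta \ge 2$,
item~\eqref{it:l2} follows if no Sylow subgroup has order $3$. In the remaining
case, $G \cong \Z/3\Z \times H$, where $3$ does not divide $|H|$, and we may
assume $|H| \ge 5$. Then
$\mu(G) \ge 3^{-1-\sqrt{|H|}} \ge 3^{-\sqrt{3|H|}}$. \qed

\medskip
\emph{Proof of Theorem~\ref{thm:upper}:}
We take $G := G_{p,m}$, whose order is given by~\eqref{eq:order}, and the element
$g$ from Lemma~\ref{lem:fibre}. Condition~\eqref{it:f1} of that lemma requires
that $p$ does not divide $i$, and for such $i$ and any $j$ and $a$, it is
satisfied by exactly one residue $\bar b$. Hence it holds with probability
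$(1-\frac1p)\frac1p$. Condition~\eqref{it:f2} concerns different variables and
holds with probability $p^{-(p^m-1)}$. The product of these two numbers is
$(1-\frac1p)p^{-p^m}$. \qed

\medskip
\emph{Proof of Corollary~\ref{cor:order}:}
A finite nilpotent group is the direct product of a $2$-group and a group of
odd order. Hence Theorem~\ref{thm:lower} gives
$F(x) \le \frac{x}{2}\log 2 + \sqrt{x}\log 3$ and
$F_{\mathrm{odd}}(x) \le \sqrt{x}\log 3$. Now let $x \ge 3^{12}$. From
Theorem~\ref{thm:upper} with $p=2$ and the largest $m$ such that
$2^{m+8} \le x$, we get $F(x) \ge 2^m \log 2 \ge \frac{x}{512}\log 2$. With $p=3$
and the largest $m$ such that $3^{2m+10} \le x$, we get
$F_{\mathrm{odd}}(x) \ge 3^m \log 3 \ge \frac{\sqrt{x}}{729}\log 3$. \qed

\medskip
\emph{Proof of Theorem~\ref{thm:class2}:}
Over $\F_2$, the equation $a_1+b_1+a_1b_1 = 0$ is an anisotropic $(1,1)$-system.
For odd $p$, we choose a nonsquare $\tau \in \F_p$. Then
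\[
   a_1-b_1 = 0, \quad a_2-b_2 = 0, \quad a_1b_1 - \tau a_2b_2 = 0
\]
is an anisotropic $(2,3)$-system. For each even $k$, Theorem~\ref{thm:pack}
provides $G$ and $g$ with
\[
   0 < P_{w,G}(g) \le |G|^{-2dk/(rk+7d)} .
\]
As $k \to \infty$, the quotient $2dk/(rk+7d)$ tends to $2d/r$, which is $2$ for
the first system and $4/3$ for the second. \qed

\medskip
\emph{Proof of Corollary~\ref{cor:class2}:}
By Lemma~\ref{lem:known}, $c=2$ has the required property, and by
Theorem~\ref{thm:class2}(1), no smaller number has it. The second assertion is
Theorem~\ref{thm:class2} with $\varepsilon := 1/3$. \qed

\begin{thebibliography}{HTV26}

\bibitem[Ab\'e06]{Ab06}
M.~Ab\'ert, \emph{On the probability of satisfying a word in a group},
J. Group Theory \textbf{9} (2006), 685--694.

\bibitem[Aic19]{Ai19}
E.~Aichinger, \emph{Bounding the free spectrum of nilpotent algebras of prime
power order}, Israel J. Math. \textbf{230} (2019), 919--947.

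\bibitem[Ash12]{As12}
C.~Ashurst, \emph{Fibres of words in finite groups, a probabilistic approach},
Ph.D. thesis, University of Bath, 2012.

\bibitem[CCT23]{CCT23}
R.~D. Camina, W.~L. Cocke, and A.~Thillaisundaram, \emph{The Amit--Ashurst
conjecture for finite metacyclic $p$-groups}, Eur. J. Math. \textbf{9} (2023);
arXiv:2201.04860.

\bibitem[CIT20]{CIT20}
R.~D. Camina, A.~I\~niguez, and A.~Thillaisundaram, \emph{Word problems for
finite nilpotent groups}, Arch. Math. (Basel) \textbf{115} (2020), 599--609.

\bibitem[GT12]{GT12}
B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on
nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.

\bibitem[GTZ12]{GTZ12}
B.~Green, T.~Tao, and T.~Ziegler, \emph{An inverse theorem for the Gowers
$U^{s+1}[N]$-norm}, Ann. of Math. (2) \textbf{176} (2012), 1231--1372.

\bibitem[HTV26]{HTV26}
I.~de~las Heras, T.~Toti, and M.~Vannacci, \emph{Engel probability in wreath
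products of $p$-groups}, arXiv:2607.11605, 2026.

\bibitem[Hup67]{Hu67}
B.~Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem[IS17]{IS17}
A.~I\~niguez and J.~Sangroniz, \emph{Words and characters in finite
$p$-groups}, J. Algebra \textbf{485} (2017), 230--246.

\bibitem[KK20]{KK20}
P.~Kawa{\l}ek and J.~Krzaczkowski, \emph{Even faster algorithms for CSAT over
supernilpotent algebras}, Mathematical Foundations of Computer Science (MFCS
2020), LIPIcs, vol.~170, 2020.

\bibitem[KK24]{KK24}
H.~Kishnani and A.~Kulshrestha, \emph{Automorphic word maps and the
Amit--Ashurst conjecture}, J. Group Theory (2024); arXiv:2309.09010.

\bibitem[Laz54]{La54}
M.~Lazard, \emph{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci.
\'Ecole Norm. Sup. (3) \textbf{71} (1954), 101--190.

\bibitem[Lei02]{Le02}
A.~Leibman, \emph{Polynomial mappings of groups}, Israel J. Math. \textbf{129}
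(2002), 29--60.

\bibitem[Lev11]{Le11}
M.~Levy, \emph{On the probability of satisfying a word in nilpotent groups of
class~$2$}, arXiv:1101.4286, 2011.

\bibitem[NS07]{NS07}
N.~Nikolov and D.~Segal, \emph{A characterization of finite soluble groups},
Bull. Lond. Math. Soc. \textbf{39} (2007), 209--213.

\bibitem[Ols69]{Ol69}
J.~E. Olson, \emph{A combinatorial problem on finite abelian groups, I},
J. Number Theory \textbf{1} (1969), 8--10.

\bibitem[Pas79]{Pa79}
I.~B.~S. Passi, \emph{Group rings and their augmentation ideals}, Lecture Notes
in Mathematics, vol. 715, Springer, Berlin, 1979.

\bibitem[War35]{Wa35}
E.~Warning, \emph{Bemerkung zur vorstehenden Arbeit von Herrn Chevalley}, Abh.
Math. Sem. Univ. Hamburg \textbf{11} (1935), 76--83.

\bibitem[Wil06]{Wi06}
R.~M. Wilson, \emph{A lemma on polynomials modulo $p^m$ and applications to
coding theory}, Discrete Math. \textbf{306} (2006), 3154--3165.

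\end{thebibliography}
\end{document}
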